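\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\E{\mathcal E}
\def\cL{\mathcal L}
\def\cC{\mathcal C}
\def\cW{\mathcal W}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}
\def\si{\sigma}
\def\eps{\varepsilon}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[NLS with a force of linear growth]{Nonlinear Schr\"odinger equation with a time dependent force of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study defocusing nonlinear Schr\"odinger equations with a potential which is only assumed to satisfy $|\nabla V(t,x)|\le a(t)\<x\>$, with $a$ locally integrable. In dimension $d\le 6$ we prove global well-posedness in $\Sigma$, up to and including the energy-critical power. In dimension $d\ge7$ uniqueness fails for each of these powers, and well-posedness is restored by a H\"older condition of order $(d-6)/(d+2)$ on $\nabla V$.
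\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the Cauchy problem on $\R^d$, $d\ge1$,
\begin{equation}\label{eq:NLS}
 i\d_tu+\frac12\Delta u=V(t,x)u+\lambda|u|^{2\si}u\quad;\quad u_{\mid t=0}=u_0,
\end{equation}
in the space $\Sigma$ defined by the norm
$\|f\|_\Sigma^2=\|f\|_{L^2}^2+\|xf\|_{L^2}^2+\|\nabla f\|_{L^2}^2$.
The potential $V$ is real and may grow quadratically in $x$. We show that a linear bound on the force $\nabla V$ suffices for global well-posedness if and only if $d\le6$.
\smallbreak

Carles \cite{Ca11} considered locally bounded potentials, smooth in $x$, such that $\d_x^\alpha V$ is bounded for all $|\alpha|\ge2$, locally in time. For energy-subcritical powers he proved global existence in $\Sigma$ if $\si<2/d$, or if $\lambda\ge0$ and $\d_tV$ belongs to the same class. Carles and Drumond Silva \cite{CS} removed the condition on $\d_tV$ by means of the pseudo-energy
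\[
 \E(u)=\frac12\|u\|_\Sigma^2+\frac{\lambda}{\si+1}\|u\|_{L^{2\si+2}}^{2\si+2},
\]
which evolves according to
\begin{equation}\label{eq:energy}
 \frac{d}{dt}\E(u)=B(t,u):=\int_{\R^d}(x-\nabla V(t,x))\cdot\IM(\bar u\nabla u)\,dx.
\end{equation}
The energy-critical power was treated for time independent potentials: by Killip, Visan and Zhang \cite{KVZ} for $V=\pm|x|^2/2$ and radial data, and by Jao \cite{Jao1,Jao2} for potentials in the above class with $V\gtrsim|x|^2$, and for $V\in W^{1,\infty}$.

For unbounded potentials, these works rely on the Strichartz estimates which follow from Mehler's formula or Fujiwara's parametrix \cite{Fu}, hence on a bounded Hessian. On the other hand, the \emph{a priori} bound given by \eqref{eq:energy} requires only $|\nabla V|\le a(t)\<x\>$. This growth rate is the natural one for $\Sigma$, since super-quadratic potentials call for stronger weights \cite{Ca15}. It is the case $\beta=1$ of our assumption.

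\begin{assumption}\label{hyp}
Let $1\le\beta<2$. The potential $V$ is real, measurable and locally Lipschitz in $x$. There is $a\in L^1_{\rm loc}(\R)$ such that
\[
 |V(t,0)|\le a(t),\qquad|\nabla V(t,x)|\le a(t)\<x\>,
\]
and, if $\beta>1$,
\[
 |\nabla V(t,x)-\nabla V(t,y)|\le a(t)(\<x\>+\<y\>)^{2-\beta}|x-y|^{\beta-1}.
\]
\end{assumption}

The potentials of \cite{Ca11,CS,KVZ,Jao2} satisfy this for every $\beta$. The potential $\<x\>\cos(x_1-t)$ satisfies it only for $\beta=1$. We set
\[
 \beta_d=\frac{2(d-2)}{d+2},\qquad\text{so that}\quad\beta_d\le1\iff d\le6.
\]
Solutions are understood in the sense of distributions.

\subsection{Global existence}

\begin{theorem}[Global well-posedness in $\Sigma$]\label{theo:global}
Let $V$ satisfy Assumption~\ref{hyp} with $\beta\ge\beta_d$; in particular, $\beta=1$ is allowed if $d\le6$. Let $\si>0$, and assume one of the following:
\begin{itemize}
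\item $\si<2/d$ and $\lambda\in\R$.
\item $(d-2)\si\le2$ and $\lambda\ge0$.
\end{itemize}
For every $u_0\in\Sigma$, \eqref{eq:NLS} has a unique solution $u\in C(\R;\Sigma)$. It conserves the $L^2$ norm and satisfies \eqref{eq:energy}. The map $u_0\mapsto u$ is continuous from $\Sigma$ to $C([-T,T];\Sigma)$ for all $T>0$. If $\beta>\beta_d$, any two solutions also satisfy
\begin{equation}\label{eq:lip}
 \sup_{|t|\le T}\|u(t)-v(t)\|_{L^2}\le C\|u_0-v_0\|_{L^2},
\end{equation}
where $C$ depends only on $d,\beta,\si,\lambda$ and on bounds for $T$, $\|a\|_{L^1(-T,T)}$, $\|u_0\|_\Sigma$, $\|v_0\|_\Sigma$.
\end{theorem}

\begin{remark}
The usual Strichartz estimates fail under Assumption~\ref{hyp}, even locally in time. Indeed, at distances $R\to\infty$ from the origin, $V$ may have wells of width $\ell=R^{-(2-\beta)/(2+\beta)}$ and depth $\ell^{-2}$. Their ground states are quasimodes concentrated at scale $\ell\to0$.
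\end{remark}

\subsection{Non-uniqueness in high dimension}

The restriction to $d\le6$ when $\beta=1$ cannot be removed.

\begin{theorem}[Non-uniqueness]\label{theo:non}
Let $d\ge7$, $\lambda>0$ and $0<\si\le2/(d-2)$. There exist $u_0\in\Sigma$, and $V$ satisfying Assumption~\ref{hyp} with $\beta=1$, such that \eqref{eq:NLS} has two distinct solutions in $C(\R;\Sigma)$. Both conserve the $L^2$ norm and satisfy \eqref{eq:energy}. Moreover, $V(t,\cdot)\in C_c^\infty$ for every $t$, and $\|u_0\|_\Sigma+\|a\|_{L^1(\R)}$ may be taken arbitrarily small.
\end{theorem}

For $1<\beta<\beta_d$ we do not decide whether uniqueness holds. However, $\beta_d$ is the exact threshold for \eqref{eq:lip}.

\begin{proposition}\label{prop:sharp}
Let $d,\lambda,\si$ be as in Theorem~\ref{theo:non}, and $1\le\beta<\beta_d$. There are a smooth, time independent $V$ satisfying Assumption~\ref{hyp}, data $f_k\ne g_k$ tending to $0$ in $\Sigma$, and times $t_k\to0$, with the following property. Any solutions $u_k,v_k\in C([0,t_k];\Sigma)$ which have these data and obey \eqref{eq:energy} satisfy
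\[
 \|u_k(t_k)-v_k(t_k)\|_{L^2}\ge k\|f_k-g_k\|_{L^2}.
\]
\end{proposition}

\subsection{Outline of the paper}

Section~\ref{sec:lin} contains local smoothing and dispersive estimates. Smoothing the coefficients and cutting the time interval accordingly is an idea used in \cite{Ta,BGT04}; for wave packets and for the step functions used later, see \cite{KoTa}. In Section~\ref{sec:cells} we prove a scale invariant bound on local masses, which replaces Strichartz estimates. In Section~\ref{sec:trunc} we treat the nonlinearity as a smooth perturbation in the sense of Kato \cite{Ka}. The critical power is reduced to the case $V=0$ by concentration analysis, in the spirit of \cite{BG,IP}; working with weak limits instead of a stability theory is close to the method of Kwak \cite{Kw}. Theorem~\ref{theo:global} is proved in Section~\ref{sec:global}, with the error formula for Lipschitz semigroups \cite{Br}. A logarithmic loss at $\beta=\beta_d$ is handled as in Yudovich's argument \cite{Yu}. Section~\ref{sec:non} contains the counterexamples. Their starting point, the phase instability of concentrated eigenfunctions, goes back to \cite{BGT02}.

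\section{The linear equation}\label{sec:lin}

\subsection{Notation}

After a change of gauge, $V(t,0)=0$, so $|V|\lesssim a\<x\>^2$. It suffices to work on the time interval $[0,1]$. Constants may depend on $d,\beta,\si,\lambda$ and on a bound for $\|a\|_{L^1(0,1)}$. We write $\|\cdot\|$ for the $L^2(\R^d)$ norm, $2^*=2d/(d-2)$, and
\[
 \delta(I)=\int_I(1+a),\qquad\kappa=\frac2\beta-1>0,\qquad p_0=2+\frac4d,\qquad p_\kappa=2+\frac{4+2\kappa}d.
\]
The letters $M,N$ denote dyadic integers. Until Section~\ref{sec:non}, $\eps>0$ is a small exponent which may change from line to line.

Fix $\chi\in C_c^\infty(B(0,2);[0,1])$ equal to $1$ on $B(0,1)$, and an even $\varphi\in C_c^\infty(B(0,1/2))$ of integral $1$. Let $\chi_\rho=\chi(\cdot/\rho)$ and $\varphi_\mu=\mu^d\varphi(\mu\,\cdot)$. For $\rho\ge1$, the potential $V_\rho=\chi_\rho V$ satisfies Assumption~\ref{hyp} with $Ca$ in place of $a$, and
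\begin{equation}\label{eq:trunc}
 |\nabla V_\rho(t,x)-\nabla V_\rho(t,y)|\lesssim a(t)\rho^{2-\beta}|x-y|^{\beta-1}.
\end{equation}

In Sections~\ref{sec:lin} and~\ref{sec:cells} we assume that $V\in L^1_tW^{1,\infty}_x$, as is always true of $V_\rho$. \emph{No constant depends on this norm.} Let $\cL=i\d_t+\frac12\Delta-V$, let $U(t,s)$ be its unitary propagator, and let $U_\rho$ be the propagator for $V_\rho$. With $D=(1,x,\nabla)$, we have $\|f\|_\Sigma=\|Df\|$ and
\begin{equation}\label{eq:comm}
 |[\cL,D]u|\lesssim(1+a)|Du|.
\end{equation}
Hence $U(t,s)$ is uniformly bounded on $\Sigma$ and on its dual $\Sigma^*$.

We say that $f$ has \emph{frequency} $M$ if $\|f\|_\Sigma\le M$ and $\|f\|_{\Sigma^*}\le1/M$. By the spectral theorem for $D^*D$, every $f\in L^2$ can be written $f=\sum\alpha_Mf_M$, where $f_M$ has frequency $M$ and $\sum\alpha_M^2\lesssim\|f\|^2$.

\subsection{Local smoothing}

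\begin{lemma}\label{lem:smooth}
Let $d\ge3$ and $z=U(\cdot,s)f$. Then
\begin{align}
 \|\nabla z\|^2_{L^2([0,1]\times B(y,\rho))}&\lesssim\rho\|f\|\|f\|_\Sigma&&(y\in\R^d,\ \rho>0),\label{eq:mor}\\
 \|\chi_\rho z\|^2_{L^2([0,1];H^{1/2})}&\lesssim\rho\|f\|^2&&(\rho\ge1).\label{eq:half}
\end{align}
\end{lemma}

\begin{proof}
The function $\phi=(\rho^2+|x-y|^2)^{1/2}$ satisfies $|\nabla\phi|\le1$, $\nabla^2\phi\ge\rho^2\phi^{-3}$ and $\Delta^2\phi\le0$. So \eqref{eq:mor} follows from the Morawetz identity
\[
 \frac d{dt}\int\nabla\phi\cdot\IM(\bar z\nabla z)=\int\nabla^2\phi(\nabla z,\nabla\bar z)-\int\Big(\frac14\Delta^2\phi+\nabla\phi\cdot\nabla V\Big)|z|^2.
\]

Set $\|f\|_{(M)}=\|f\|+M\|f\|_{\Sigma^*}$. Given an interval $I$, let $A<\infty$ be the best constant in $\|U(\cdot,s)f\|_{L^2(I\times B(0,2\rho))}\le A\|f\|_{(M)}$, $s\in I$. If $\|f\|_{(M)}=1$, write $f=D^*h$ with $h=D(D^*D)^{-1}f$, so that $\|h\|\le1/M$ and $\|h\|_\Sigma\lesssim1$. Let $v=U(\cdot,s)h$. By \eqref{eq:mor}, and since $\<x\>^2\lesssim\rho\<x\>$ on $B(0,2\rho)$,
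\[
 \|D^*v\|^2_{L^2(I\times B(0,2\rho))}\lesssim\rho/M.
\]
The function $\cL D^*v$ is a sum of components of $\nabla v$ and $v\nabla V$, so $\|\cL D^*v\|_{(M)}\lesssim1+a$. Duhamel's formula gives $A\lesssim(\rho/M)^{1/2}+\delta(I)A$. We cut $[0,1]$ into boundedly many intervals on which the last term can be absorbed, and obtain
\[
 \|\chi_\rho Uf_M\|_{L^2L^2}\lesssim(\rho/M)^{1/2},\qquad\|\chi_\rho Uf_M\|_{L^2H^1}\lesssim(\rho M)^{1/2}.
\]
The Littlewood--Paley piece of $\chi_\rho Uf_M$ at frequency $N$ therefore has $L^2H^{1/2}$ norm $\lesssim\rho^{1/2}\min(M/N,N/M)^{1/2}$. Schur's test yields \eqref{eq:half}.
\end{proof}

\subsection{Dispersion on short intervals}

\begin{lemma}\label{lem:disp}
Let $d\ge1$. There is $c_0>0$ with the following property. Let $\rho\ge1$, $\mu>0$, and suppose that $T:=c_0(\mu/\rho)^\kappa\ge\mu^{-2}$. If $J$ is an interval with $\delta(J)\le T$, then $V^\flat=\varphi_\mu*V_\rho$ and its propagator $U^\flat$ satisfy
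\[
 \|V_\rho-V^\flat\|_{L^1(J;L^\infty)}\le1,\qquad\|U^\flat(t,s)\|_{L^1\to L^\infty}\lesssim|t-s|^{-d/2}+\mu^d\quad(t,s\in J).
\]
\end{lemma}

\begin{proof}
Let $b=Ca(\rho/\mu)^{2-\beta}T^{\beta-1}$. From \eqref{eq:trunc}, $T\ge\mu^{-2}$ and $r^{\beta-1}\mu^{2-\beta}\le\mu+r$, we get $|V_\rho-V^\flat|\le b$ and
\[
 |\d^\alpha V^\flat|\le C_\alpha b\mu^{|\alpha|}\quad(|\alpha|\ge2),\qquad|\nabla V^\flat(x)-\nabla V^\flat(y)|\le b\Big(\mu+\frac{|x-y|}T\Big).
\]
Also $\int_Jb\le Cc_0^\beta\le1/4$ for small $c_0$. The displayed bounds persist if we replace $T$ by $|t-s|$ and $\mu$ by $\max(\mu,|t-s|^{-1/2})$. After a parabolic rescaling, we may thus assume $s=0$, $t=T=1$, $\mu\ge1$, and we must prove the bound $C\mu^d$.

Let $v_{y,\xi}$ be the solution with datum $e^{i\xi\cdot(x-y)}\chi(\mu(x-y))$, and $(x(t),\xi(t))$ the classical trajectory for $V^\flat$ starting from $(y,\xi)$. Put
\[
 X=\frac{x-x(t)}\mu,\qquad P=\frac{-i\nabla-\xi(t)}\mu,\qquad g=\frac{\nabla V^\flat(t,x)-\nabla V^\flat(t,x(t))}\mu.
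\]
The commutators of $i\d_t+\frac12\Delta-V^\flat$ with $X$ and $P$ are $iP$ and $-ig$. We have $|g|\le b(1+|X|)$, and all iterated commutators of $g$ with $P$ are $O(b)$. By Gronwall's lemma, any fixed word in $X,P$ applied to $v_{y,\xi}(1)$ has $L^2$ norm $O(\mu^{-d/2})$. Sobolev's inequality then gives
\[
 |v_{y,\xi}(1,x)|\lesssim\big\<(x-x(1))/\mu\big\>^{-d-1}.
\]
If $\gamma(t)$ is the difference of the positions issued from $(y,\xi)$ and $(y,\xi')$, then $|\gamma(t)-t(\xi-\xi')|\le\frac14(\mu+\sup|\gamma|)$. Hence $|\xi-\xi'|\lesssim\mu+|\gamma(1)|$, and $\int|v_{y,\xi}(1,x)|\,d\xi\lesssim\mu^d$. We conclude with the formula $U^\flat(1,0)f=(2\pi)^{-d}\iint v_{y,\xi}(1)f(y)\,dy\,d\xi$.
\end{proof}

\begin{corollary}\label{cor:set}
$(1)$ The Strichartz estimates hold for $U_\rho$, with uniform constants, on any interval $J$ with $\delta(J)\le(c_0/\rho)^{2/3}$. This includes the endpoint if $d\ge3$.\\
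$(2)$ Suppose that $V$ vanishes for $t$ outside an interval $I$. For every interval $J$, every measurable $E\subset J\times\R^d$ and every $\mu>0$,
\[
 \iint_E|U_\rho(t,s)f|^2\lesssim\big(\mu^{-2}+\delta(I\cap J)\rho^\kappa\mu^{-2-\kappa}+\mu^d|E|\big)\|f\|^2.
\]
\end{corollary}

\begin{proof}
For $(1)$, use Lemma~\ref{lem:disp} with $\beta=1$ and $T=\mu^{-2}$, apply \cite{KT}, and treat $V_\rho-V^\flat$ as a perturbation.

For $(2)$, cut $J$ into at most $3+\delta(I\cap J)/T$ intervals, on each of which $V=0$ or $\delta\le T$. It suffices to prove the bound $\mu^{-2}+\mu^d|E|$ on one of them. This is trivial if its length is at most $\mu^{-2}$. Otherwise, Duhamel's formula lets us replace $U_\rho$ by $U^\flat$, which satisfies the kernel bound of Lemma~\ref{lem:disp}. In the $TT^*$ operator $\mathbf 1_EU^\flat(t,s)\mathbf 1_E$ on $L^2_{t,x}$, the part $|t-s|\le\mu^{-2}$ has norm at most $2\mu^{-2}$ by unitarity. The rest has a kernel $O(\mu^d)$, hence norm $O(\mu^d|E|)$.
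\end{proof}

\section{A substitute for Strichartz estimates}\label{sec:cells}

Let $\cC_N$ be the set of \emph{cells} $c=J\times Q$, where $J\subset[0,1]$ is a dyadic interval of length $N^{-2}$ and $Q\subset[-N,N]^d$ is a dyadic cube of side $1/N$. Let $\cC=\bigcup_N\cC_N$. We write $N_c=N$, $x_c$ for the center of $Q$, and $Q^*$ for the concentric cube of side $3/N$. Define
\[
 m_c(z)=\Big(N^2\iint_{J\times Q^*}|z|^2\Big)^{1/2},\qquad n_c(z)=\sup_{t\in J}\sup_\psi|\<z(t),\psi\>|.
\]
Here $\psi=N^{d/2}\Psi(N(x-x_c))$, where $\Psi$ is supported in $[-3/2,3/2]^d$ and $\|\Psi\|_{C^2}\le1$.

\begin{proposition}\label{prop:cells}
Let $d\ge3$, $\|f\|=1$, $z=U(\cdot,s)f$ and $m_c=m_c(z)$.\\
$(1)$ For every $p>p_\kappa$, $\sum_N\|m_c\|^2_{\ell^p(\cC_N)}\lesssim1$.\\
$(2)$ There is $\tilde p\in(2,p_\kappa)$ such that, if $V$ vanishes for $t\notin I$ and for $|x|\ge R\ge3$, then for some partition $\cC=\cC'\cup\cC''$,
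\[
 \sum_{\cC'}m_c^{\tilde p}\lesssim1,\qquad\sum_{\cC''}m_c^{p_\kappa}\lesssim\delta(I)\log R.
\]
\end{proposition}

\begin{proof}
In case $(1)$, put $I=[0,1]$. For dyadic $1\le\rho\le N$, the \emph{box} $(N,\rho)$ is the set of cells of $\cC_N$ with $Q\subset[-\rho,\rho]^d$. The \emph{shell} $(N,\rho)$ is this box minus the preceding one, if there is one.

\smallbreak\noindent{\bf Step 1: one box or shell.}
Let $\phi$ be a cutoff equal to $1$ on all the corresponding $Q^*$, supported in $|x|\le C\rho$, with $|\d^\alpha\phi|\lesssim\rho^{-|\alpha|}$. For shells we choose $\phi=\phi_\rho$ independent of $N$, with $\sum_\rho\phi_\rho^2\lesssim1$. We claim that the $k$-th largest value $m_k^*$ of $m_c$ in the box or shell satisfies
\begin{equation}\label{eq:rank}
 m_k^*\lesssim k^{-1/p_0}+(Y/k)^{1/p_\kappa},\qquad Y=\Big(\frac\rho N\Big)^\kappa\int_I(1+a)\|\phi z(t)\|^2dt,
\end{equation}
and that $Y$ may be replaced by $0$ if $\phi V=0$.

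Let $\widetilde U=U_{C\rho}$, or the free propagator if $\phi V=0$, and let $h(t)=\widetilde U(0,t)\phi z(t)$. The function $\phi z$ solves the equation of $\widetilde U$ with source $\frac12[\Delta,\phi]z$, so for $g\in L^2$,
\[
 |\<h(t)-h(t'),g\>|\lesssim\frac1\rho\int_{t'}^t\|\chi_{C\rho}z\|_{H^{1/2}}\|\chi_{C\rho}\widetilde U(\cdot,0)g\|_{H^{1/2}}.
\]
By \eqref{eq:half}, $\|h(t)-h(t')\|^2\le\omega([t',t])$ for an absolutely continuous measure $\omega$ of mass $O(1)$.

For $j\ge0$, take nested partitions of $[0,1]$ into $4^j$ intervals of equal $\omega$-measure. On each interval, let $h^j$ be the value of $h$ at the left endpoint, replaced by $0$ if its norm is at most $C2^{-j}$. Then $\|h^j(t)-h(t)\|\lesssim2^{-j}$ and $\|h^j(t)\|\le2\|h(t)\|$. With $h^{-1}=0$, the function $h^j-h^{j-1}$ has $4^j$ steps, and its norm at time $t$ is $\lesssim\min(2^{-j},\|\phi z(t)\|)$.

Let $E$ be the union of the sets $J\times Q^*$ for the $k$ largest values of $m_c$. Apply Corollary~\ref{cor:set}(2) on each step with $\mu=N\nu$, and add:
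\[
 N^2\iint_E|\widetilde U(t,0)(h^j-h^{j-1})|^2\lesssim\nu^{-2}+Y\nu^{-2-\kappa}+4^{-j}k\nu^d.
\]
For the best $\nu$, this is $\lesssim(4^{-j}k)^{1-2/p_0}+Y^{2/p_\kappa}(4^{-j}k)^{1-2/p_\kappa}$. The square roots are summable in $j$, and $k(m_k^*)^2\lesssim N^2\iint_E|z|^2$. This proves \eqref{eq:rank}.

\smallbreak\noindent{\bf Step 2: proof of $(1)$.}
If $z=U(\cdot,s)f_M$ with $f_M$ of frequency $M$, then
\begin{equation}\label{eq:off}
 m_c(z)\lesssim\min(M/N_c,N_c/M)^{1/4}.
\end{equation}
Indeed, for $M\le N=N_c$ we have $\|z\|_{L^2(Q^*)}\lesssim N^{-1}\|z\|_{L^{2^*}}\lesssim M/N$. For $M>N$, let $\phi$ be a bump function equal to $1$ on $Q^*$ and supported in a ball $B$ of radius $O(1/N)$. Then
\[
 \|\phi z\|^2\le\|z\|_{\Sigma^*}\|\phi^2z\|_\Sigma\lesssim M^{-1}\big(\|\nabla z\|_{L^2(B)}+N\big),
\]
and the average of this over $J$ is $O((N/M)^{1/2})$ by \eqref{eq:mor}.

Together with \eqref{eq:rank} for the box $(N,N)$, \eqref{eq:off} bounds $\|m_c(Uf_M)\|_{\ell^p(\cC_N)}$ by $C\min(M/N,N/M)^\eps$. Schur's test gives $(1)$.

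\smallbreak\noindent{\bf Step 3: proof of $(2)$.}
In each shell, put the cell of rank $k$ in $\cC''$ if the second term in \eqref{eq:rank} exceeds the first, and in $\cC'$ otherwise. Only shells with $\rho\lesssim R$ meet $\cC''$, and $\#\cC_N\lesssim N^{2d+2}$. Thus
\[
 \sum_{\cC''}m_c^{p_\kappa}\lesssim\sum_{\rho\lesssim R}\sum_{N\ge\rho}\Big(\frac\rho N\Big)^\kappa\log(2N)\int_I(1+a)\|\phi_\rho z\|^2\lesssim\delta(I)\log R.
\]
Fix $N$ and $0<r<1/2$. Each shell contains $O(r^{-p_0})$ cells of $\cC'$ with $m_c>r$. The shells with $(\rho/N)^\kappa\le r^{p_\kappa}$ form one box, where the same count holds by \eqref{eq:rank}. There are $O(\log(1/r))$ other shells. Hence $\|m_c\|_{\ell^{p_1}(\cC'\cap\cC_N)}\lesssim1$ for $p_1=(p_0+p_\kappa)/2$.

Let $\theta=2/p_1$ and $1/\tilde p=(1-\theta)/p_1+\theta/p$, with $p>p_\kappa$ so close to $p_\kappa$ that $\tilde p<p_\kappa$. Then $\|m_c\|_{\ell^{\tilde p}(\cC'\cap\cC_N)}\lesssim\|m_c\|^\theta_{\ell^p(\cC_N)}$. Since $\theta\tilde p\ge2$, we can sum over $N$ by $(1)$.
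\end{proof}

\begin{lemma}\label{lem:point}
Let $d\ge1$.\\
$(1)$ If $z=U(\cdot,s)f$, then $n_c(z)\lesssim m_c(z)+r_c$, with $\|r_c\|_{\ell^2(\cC)}\lesssim\|f\|$.\\
$(2)$ If $u\in C(I;\Sigma)$, then $|u|\lesssim\sum_cN_c^{(d-2)/2}n_c(\mathbf 1_IDu)\mathbf 1_c$ a.e.\ on $I\times\R^d$.
\end{lemma}

\begin{proof}
The time derivative of $e^{i\int_0^tV(t',x_c)dt'}\<z(t),\psi\>$ is bounded by
\[
 C\big(N^2+a(t)\<x_c\>/N\big)\|z(t)\|_{L^2(Q^*)}.
\]
So we may take $r_c=N^{-1}\int_Ja\|\<x\>z\|_{L^2(Q^*)}dt$. The $\ell^2$ bound follows from Minkowski's inequality and $\sum_{N\gtrsim\<x\>}\<x\>^2N^{-2}\lesssim1$.

For $(2)$, let $N_0\sim\<x\>$ be the least $N$ with $x\in(-N,N)^d$. Write
\[
 u(x)=\varphi_{N_0}*u(x)+\sum_{N>N_0}(\varphi_N-\varphi_{N/2})*u(x).
\]
In the first term, use $u(y)=\<y\>^{-2}(u+y\cdot yu)$. In the others, integrate by parts, since $\varphi-\varphi_{1/2}$ is the divergence of a field in $C_c^\infty(B(0,1))$.
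\end{proof}

\section{Uniform bounds for truncated potentials}\label{sec:trunc}

In this section the hypotheses of Theorem~\ref{theo:global} hold, and $V$ vanishes for $|x|\ge R\ge3$. We put
\[
 \Lambda=1\quad\text{if }\beta>\beta_d,\qquad\Lambda=\log R\quad\text{if }\beta=\beta_d.
\]
For $d\ge3$, let $q=4/(d-2)$ and $r_0=2(d+2)/(d-2)$.

The term $Vu$ is now a perturbation in $L^1_t\Sigma$, so the classical local theory applies \cite{CW,Caz}. It gives \emph{strong solutions}: $u$ is continuous in $\Sigma$, $Du$ belongs locally in time to all Strichartz spaces, mass is conserved and \eqref{eq:energy} holds. Such a solution extends as long as its $\Sigma$ norm and, in the critical case, its $L^{r_0}_{t,x}$ norm remain bounded. The $\Sigma$ norm is bounded independently of $R$, by \eqref{eq:energy}, Gronwall's lemma and, if $\lambda<0$, the Gagliardo--Nirenberg inequality. The next result shows in particular that strong solutions are global.

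\begin{proposition}\label{prop:unif}
For every $A$ there are $\tau,C>0$, independent of $R$, with the following property. Let $u,v$ be strong solutions on $I=[s,s']$, bounded by $A$ in $\Sigma$, with $\Lambda\delta(I)\le\tau$. Then
\[
 \|u-v\|_{L^\infty(I;L^2)}\le C\|u(s)-v(s)\|,\qquad\text{and}\quad\|u\|_{L^{r_0}(I\times\R^d)}\le C\quad\text{if }d\ge3.
\]
\end{proposition}

From now on, constants may depend on $A$.

\subsection{Dimensions one and two}

By the $L^2$ energy estimate, it suffices to bound $\int_I\|u\|_{L^\infty}^{2\si}$. This is immediate if $d=1$.

Let $d=2$, and let $z$ be a linear solution of norm $1$. Apply Proposition~\ref{prop:cells}(1) in dimension $3$, with $\beta=1$ and $p=5$, to the product of $z$ and a free Gaussian in $x_3$. Above each cell of $\cC_N$ lie $N$ cells with $0\le x_3\le1$, so $N^{-3/2}\sum_{\cC_N}m_c(z)^5\lesssim1$. By Lemma~\ref{lem:point}(1), $\|\sum_{\cC_N}n_c(z)\mathbf 1_c\|^r_{L^rL^\infty}\lesssim N^{-1/2}$ for $5\le r<\infty$. Lemma~\ref{lem:point}(2) and \eqref{eq:comm} then give $\|U(\cdot,s)f\|_{L^rL^\infty}\lesssim\|f\|_\Sigma$. If also $r>2\si$,
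\[
 \|u\|_{L^r(I;L^\infty)}\lesssim1+|I|^{1-2\si/r}\|u\|_{L^r(I;L^\infty)}^{2\si},
\]
and a continuity argument concludes.

\subsection{Kato smoothness}

Let $d\ge3$ and $\Lambda\delta(I)\le1$. The condition $\beta\ge\beta_d$ is equivalent to $p_\kappa\le q+2$. If $\beta>\beta_d$, fix $p\in(p_\kappa,q+2)$ close to $p_\kappa$. If $\beta=\beta_d$, let $p=q+2$. Since we may replace $V$ by $\mathbf 1_IV$, Section~\ref{sec:cells} gives
\begin{equation}\label{eq:Z}
 \|U(\cdot,s)f\|_{Z(I)}\lesssim\|f\|,\qquad\text{where }\|z\|_{Z(I)}=\|n_c(\mathbf 1_Iz)\|_{\ell^p(\cC)}.
\end{equation}
For a weight $W\ge0$, let
\[
 K_I(W)=\sup_{\|f\|=1}\iint_{I\times\R^d}W|U(t,0)f|^2.
\]
Let $\widetilde K_I(W)$ be the norm on $L^2(I\times\R^d)$ of $g\mapsto W^{1/2}\int_{t'<t}U(t,t')W^{1/2}g\,dt'$. By $TT^*$, $K_I\le2\widetilde K_I$. Put $C_1=1+|\lambda|(2\si+1)$ and $\eta=1/(2C_1)$.

\begin{lemma}\label{lem:kato}
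$(1)$ Let $\omega$ be a measure on $I$ with positive density and mass $O(1)$, and $0<\gamma\lesssim1$. If $K_{I'}(W)\lesssim\min(\gamma,\omega(I'))^\eps$ for all intervals $I'\subset I$, then $\widetilde K_I(W)\lesssim\gamma^{\eps/2}$.\\
$(2)$ Let $\widetilde K_I(W)\le\eta$, $W^{1/2}z\in L^2$, and $\cL z=F_1+F_2$ with $|F_1|\le C_1W|z|$. Then, on $I$,
\[
 \|W^{1/2}z\|_{L^2L^2}+\|z\|_{L^\infty L^2}+\|z\|_{Z(I)}\lesssim\|z(\inf I)\|+\|F_2\|_{L^1L^2}.
\]
\end{lemma}

\begin{proof}
We use the decomposition of Christ and Kiselev \cite{CK}. Bisect $I$ repeatedly with respect to $\omega$. The set $\{t'<t\}$ is the union of the products $I_-\times I_+$ of left and right halves. The pairs of generation $j$ are disjoint, so they contribute an operator of norm at most $\max(K_{I_-}K_{I_+})^{1/2}\lesssim\min(\gamma,2^{-j})^\eps$. Summation gives $(1)$.

In $(2)$, write $F_1=W^{1/2}g$ with $|g|\le C_1W^{1/2}|z|$. Duhamel's formula bounds the first term by absorption, and then the second by duality. For the third, bisect with respect to $\|g(t)\|^2dt$. Functions with disjoint time supports satisfy $\|\sum z_i\|_Z^p\le\sum\|z_i\|_Z^p$. So by \eqref{eq:Z}, generation $j$ contributes $O(2^{j/p-j/2}\|g\|_{L^2L^2})$, which is summable.
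\end{proof}

\begin{lemma}\label{lem:bil}
Let $u\in C(I;\Sigma)$ with $\|Du\|_{Z(I)}\lesssim1$, and $n_c=n_c(\mathbf 1_IDu)$. Then $\|u\|_{L^{r_0}(I\times\R^d)}\lesssim1$. For every interval $I'\subset I$ and every linear solution $z$ of norm $1$,
\[
 \iint_{I'\times\R^d}|u|^q|z|^2\lesssim\Big(\sup_cn_c\,m_c(\mathbf 1_{I'}z)+\Lambda\delta(I')\Big)^\eps.
\]
\end{lemma}

\begin{proof}
Let $\tilde n_c=\sum_{c'\supset c}(N_{c'}/N_c)^{(d-2)/2}n_{c'}$. A cell has $2^{j(d+2)}$ descendants of generation $j$, so $\|\tilde n_c\|_{\ell^r}\lesssim1$ for every $r>r_0$. For $\theta\ge1$ we have $(\sum b_N)^\theta\le\theta\sum_Nb_N(\sum_{M\le N}b_M)^{\theta-1}$. Lemma~\ref{lem:point}(2) therefore gives
\[
 |u|^\theta\lesssim\sum_cN_c^{\theta(d-2)/2}n_c\tilde n_c^{\theta-1}\mathbf 1_c.
\]
For $\theta=r_0$ the integral is $\sum n_c\tilde n_c^{r_0-1}$. It is bounded by H\"older's inequality, with $r$ close to $r_0$, because $p<r_0$.

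Write $m_c=m_c(\mathbf 1_{I'}z)$. If $d\le5$, then $q>1$ and $\beta>\beta_d$, and we must bound $\sum n_c\tilde n_c^{q-1}m_c^2$. We have
\[
 \frac3{p_\kappa}+\frac{q-1}{r_0}\ge\frac{3d}{2(d+3)}+\frac{6-d}{2(d+2)}>1.
\]
For $p,r$ close to $p_\kappa,r_0$, we can thus take out the factor $\sup(n_cm_c)^\eps$ and still apply H\"older's inequality.

If $d\ge6$, then $q\le1$, and we must bound $\sum n_c^qm_c^2$. When $\beta>\beta_d$, we argue in the same way, using $(q+2)/p>1$. When $\beta=\beta_d$, we apply Proposition~\ref{prop:cells}(2) to $\mathbf 1_{I'}V$. On $\cC'$ we use $q/p+2/\tilde p>1$, while $\cC''$ contributes $O((\Lambda\delta(I'))^{2/p})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unif} for $d\ge3$}

Call $I_0\subset I$ \emph{small} if $\widetilde K_{I_0}(|u|^{2\si})\le\eta$, and \emph{full} if equality holds. Since $|u|^{2\si}\in L^\infty+L^{(d+2)/2}_{t,x}$, the Strichartz estimates for the given $V$ show that $\widetilde K_{I_0}\to0$ as $|I_0|\to0$. Also $\widetilde K_{I_1\cup I_2}\le\widetilde K_{I_1}+\widetilde K_{I_2}+(K_{I_1}K_{I_2})^{1/2}$ for adjacent intervals. So $\widetilde K$ is continuous in the endpoints, and $I$ splits into finitely many full intervals and one small interval.

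On a small interval $I_0$, Lemma~\ref{lem:kato}(2) and \eqref{eq:comm} give
\begin{equation}\label{eq:small}
 \||u|^\si Du\|_{L^2(I_0\times\R^d)}+\|Du\|_{Z(I_0)}\lesssim1,
\end{equation}
so Lemma~\ref{lem:bil} applies. Since $m_c(\mathbf 1_{I'}z)^2\le\theta_c(I'):=N_c^2|J\cap I'|\le1$, we find for $I'\subset I_0$
\begin{equation}\label{eq:K}
 K_{I'}(|u|^q)\lesssim\Big(\sup_cn_c^p\theta_c(I')+\Lambda\delta(I')\Big)^\eps\le\omega(I')^\eps.
\end{equation}
Here $\omega=\sum_cn_c^p\theta_c+\Lambda\delta$ is a measure of mass $O(1)$. If $2\si<q$, H\"older's inequality gives $K_{I'}(|u|^{2\si})\lesssim|I'|^{1-2\si/q}$.

It now suffices to bound the number of full intervals. Indeed, the $L^{r_0}$ bound then follows from Lemma~\ref{lem:bil}. Moreover, by Lemma~\ref{lem:kato}(1), $I$ splits into boundedly many intervals with $\widetilde K(|u|^{2\si}+|v|^{2\si})\le\eta$, and Lemma~\ref{lem:kato}(2) applies to $u-v$ on each of them. If $2\si<q$, a full interval has length $\gtrsim1$ by Lemma~\ref{lem:kato}(1), and we are done.

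For $2\si=q$ we use the following theorem \cite{CKSTT,RV,Vi}. \emph{If $d\ge3$, $2\si=q$, $V=0$ and $\lambda\ge0$, every $v_0\in\dot H^1$ generates a solution $v\in C(\R;\dot H^1)$ with conserved energy. Its norm in $L^{r_0}(\R^{1+d})$ is bounded in terms of a bound for $\|\nabla v_0\|$, and $e^{-it\Delta/2}v(t)$ converges in $\dot H^1$ as $t\to\pm\infty$.}

Fix an integer $L$. Suppose that there are potentials $V_n$ and solutions $u_n$, bounded by $A$, on intervals $I_n=[0,T_n]$ with $\tau_n:=\Lambda_n\delta_n(I_n)\to0$, such that $I_n$ consists of $L$ full intervals $I_n^j$. We set $V_n=0$ outside $I_n$. We shall bound $L$ in terms of $A$, which finishes the proof. Subsequences are extracted freely.

\smallbreak\noindent{\bf Step 1: concentration.}
By \eqref{eq:K} and Lemma~\ref{lem:kato}(1), for each $j$ and large $n$ there is a cell with $n_c\gtrsim1$ and $\theta_c(I_n^j)\gtrsim1$. Denote its scale and center by $N_n^j$ and $x_n^j$. We omit indices when possible. Since $|\<Du,\psi\>|\lesssim N\|u\|_{L^2(Q^*)}$, there is $t_n^j\in I_n^j$ with $N\|u_n(t_n^j)\|_{L^2(Q^*)}\gtrsim1$. The time derivative of $\|\chi_{d/N}(\cdot-x_n)u_n\|$ is $O(N)$. Therefore
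\begin{equation}\label{eq:bubble}
 N\|u_n(t)\|_{L^2(B(x_n,2d/N))}\gtrsim1
\end{equation}
on a subinterval of $I_n^j$ of length $\sim N^{-2}$ containing $t_n^j$.

\smallbreak\noindent{\bf Step 2: limits.}
For $t=t_n+s/N^2\in I_n$, put
\[
 v_n(s,y)=N^{-(d-2)/2}e^{i\int_{t_n}^tV_n(t',x_n)dt'}u_n(t,x_n+y/N).
\]
Since $|x_n|\lesssim N$, $v_n$ solves \eqref{eq:NLS} with a potential bounded by $b_n(s)\<y\>^2$, where $\int b_n\lesssim\tau_n$. The sequence is bounded in $L^\infty\dot H^1$, and in $L^{r_0}$ by a constant depending on $L$. By Ascoli's theorem, it converges in $L^2_{\rm loc}$ and weakly in $\dot H^1$, locally uniformly in $s$. The limit $v\in L^\infty\dot H^1\cap L^{r_0}$ solves the equation without potential on an interval containing $0$.

This limit is a restriction of the global solution quoted above. Indeed, their difference vanishes at $s=0$ and has a source in $L^\infty L^{2d/(d+2)}$. It thus lies in $L^{p_0}_{s,y}$ locally in time, and the Strichartz estimate in that space, with the $L^{r_0}$ bounds, shows that it is zero. Consequently $\|v\|_{L^{r_0}}\lesssim1$, \emph{independently of $L$}. By \eqref{eq:bubble} and energy conservation, $\|\nabla v(s)\|\gtrsim1$ for all $s$.

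Call $j$ and $j'$ equivalent if
\[
 \frac{N_n^j}{N_n^{j'}}+\frac{N_n^{j'}}{N_n^j}+(N_n^j)^2|t_n^j-t_n^{j'}|+N_n^j|x_n^j-x_n^{j'}|
\]
is bounded; otherwise we may assume that it tends to infinity. By \eqref{eq:bubble} and H\"older's inequality, each index equivalent to $j$ contributes $\gtrsim1$ to $\iint|v|^{r_0}$, on non-overlapping time intervals. So each class has $O(1)$ elements.

\smallbreak\noindent{\bf Step 3: each class is visible in the data.}
Fix a representative of a class. Let $s_*=-\lim N^2t_n\in[-\infty,0]$ and $g=\lim_{s\to s_*}e^{-is\Delta/2}\nabla v(s)$. Choose a vector valued $\phi\in C_c^\infty$ of norm $1$ with $|\<g,\phi\>|\gtrsim1$. Let
\[
 z_n(t)=U_n(t,t_n)\big[N^{d/2}\phi(N(\cdot-x_n))\big].
\]
We claim that
\begin{equation}\label{eq:visible}
 \<\nabla u_n(0),z_n(0)\>\to\<g,\phi\>.
\end{equation}
In proving this, constants may depend on $\phi$ and $L$. By Duhamel's formula, the $L^2$-normalized rescaling of $z_n$ converges to $e^{is\Delta/2}\phi$ in $L^2$, locally uniformly in $s$. Hence $\<\nabla u_n(t),z_n(t)\>\to\<e^{-is\Delta/2}\nabla v(s),\phi\>$ whenever $N^2(t-t_n)\to s$. This settles the case of finite $s_*$.

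Let $s_*=-\infty$. The operator $\mathcal J=x-x_n+i(t-t_n)\nabla$ satisfies $\cL\mathcal Jz_n=i(t-t_n)z_n\nabla V_n$. It is conjugate to $i(t-t_n)\nabla$ by a quadratic phase, so Sobolev's inequality gives
\begin{equation}\label{eq:ext}
 \frac1N\|z_n(t)\|_{L^{2^*}}\lesssim\frac{\|\mathcal Jz_n(t)\|}{N|t-t_n|}\lesssim\frac1{N^2|t-t_n|}+\tau_n.
\end{equation}
Let $I'=[0,t_n-S/N^2]$. Up to a constant factor, $z_n(t_n)$ has frequency $N$. By \eqref{eq:off} and \eqref{eq:ext},
\[
 m_c(\mathbf 1_{I'}z_n)\lesssim\min\Big(\Big(\frac{N_c}N\Big)^{1/4},\frac N{N_c}\Big(\frac1S+\tau_n\Big)\Big)\le\Big(\frac1S+\tau_n\Big)^{1/5}.
\]
We apply \eqref{eq:small} and Lemma~\ref{lem:bil} on each $I_n^j$. The variation of $\<\nabla u_n,z_n\>$ over $I'$ is then at most
\[
 C\tau_n+C\iint_{I'\times\R^d}|u_n|^q|\nabla u_n||z_n|\lesssim(S^{-1}+\tau_n)^\eps.
\]
Letting $n\to\infty$ and then $S\to\infty$ proves \eqref{eq:visible}.

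\smallbreak\noindent{\bf Step 4: orthogonality.}
For representatives of two different classes, $\<z_n^j,z_n^{j'}\>$ is independent of time and tends to $0$. If the scales are not comparable, this follows from the duality between $\Sigma$ and $\Sigma^*$. If they are comparable and $N^2|t_n^j-t_n^{j'}|\to\infty$, it follows from \eqref{eq:ext} at time $t_n^{j'}$. Otherwise $N|x_n^j-x_n^{j'}|\to\infty$, and we use the convergence to a free solution. By \eqref{eq:visible} and Bessel's inequality there are $O(1)$ classes. Hence $L\lesssim1$.\qed

\section{Global existence in $\Sigma$: proof of Theorem~\ref{theo:global}}\label{sec:global}

We return to a general $V$. Let $\Phi_R(t,s)$ be the nonlinear flow for $V_R$. It is bounded on bounded subsets of $\Sigma$, uniformly in $R$. On such sets, Proposition~\ref{prop:unif} and time reversal give
\begin{equation}\label{eq:lipR}
 \|\Phi_R(t,s)f-\Phi_R(t,s)g\|\le Ce^{C\Lambda\delta([s,t])}\|f-g\|.
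\end{equation}

\subsection{Existence and uniqueness}\label{sec:unique}

Let $u$ be bounded by $A$ in $\Sigma$ on $I=[s,s']$, and of one of the following types:
\begin{itemize}
\item[(a)] $u=\Phi_{2R}(\cdot,s)f$.
\item[(b)] $u$ is a fixed solution for the potential $V$. In the critical case, $u$ is also continuous in $\Sigma$, or small in $L^\infty\Sigma$.
\end{itemize}
We claim that if $\delta(I)$ is small in terms of $A$, then for large $R$,
\begin{equation}\label{eq:approx}
 \sup_{t\in I}\|u(t)-\Phi_R(t,s)u(s)\|\lesssim R^{-1/8}.
\end{equation}

Cut $[s,t]$ into $O(R^{3/4})$ intervals $J=[t_j,t_{j+1}]$ with $\delta(J)\le R^{-3/4}$. Corollary~\ref{cor:set}(1) and Proposition~\ref{prop:unif} apply on $J$. Let $v=\Phi_R(\cdot,t_j)u(t_j)$ and $\zeta=\chi_{R/2}(u-v)$. Then $\zeta(t_j)=0$ and
\[
 \big|(i\d_t+\tfrac12\Delta-V_R)\zeta\big|\lesssim(|u|^{2\si}+|v|^{2\si})|\zeta|+R^{-1}|D(u-v)|.
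\]
The source lies in $L^\infty L^{(2\si+2)'}+L^\infty L^2$, so the Strichartz norms of $\zeta$ are finite.

The first term on the right can be absorbed. In the subcritical case, the admissible pair with space exponent $2\si+2$ gains a power of $|J|$. In the critical case, each of $|u|^q$ and $|v|^q$ is either bounded in $L^{(d+2)/2}(J\times\R^d)$, or the sum of a bounded function and a small element of $L^\infty L^{d/2}$. It then suffices to cut $J$ into boundedly many pieces. Thus $\|\zeta\|\lesssim1/R$ on $J$, and the $\Sigma$ bound gives $\|u-v\|\lesssim1/R$. We insert this and \eqref{eq:lipR} in
\[
 u(t)-\Phi_R(t,s)u(s)=\sum_j\big(\Phi_R(t,t_{j+1})u(t_{j+1})-\Phi_R(t,t_j)u(t_j)\big).
\]
The result is $O(R^{-1/4+C\delta(I)})$, which proves \eqref{eq:approx}.

Case (b) gives uniqueness. By case (a), $\Phi_R(t,s)$ converges in $L^2$ as $R=2^k\to\infty$, uniformly on bounded sets of $\Sigma$, on short time intervals. The limit $\Phi(t,s)$ is uniformly continuous for the $L^2$ distance on such sets. By composition, both facts extend to all $s,t$, and $\Phi$ is a flow. Each trajectory $u=\Phi(\cdot,s)f$ solves the equation, conserves mass and is weakly continuous in $\Sigma$. If $\beta>\beta_d$, \eqref{eq:lip} follows from \eqref{eq:lipR}.

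\subsection{Continuity in $\Sigma$}

Fix a trajectory $u$ and a time $s$. Let $u_n=\Phi_{2^n}(\cdot,s)u(s)$, and
\[
 e(t)=\limsup_n\|u_n(t)-u(t)\|_\Sigma^2,\qquad\mathcal G(s,t)=\E(u(t))-\E(u(s))-\int_s^tB(t',u)\,dt'.
\]
We have $u_n(t)\rightharpoonup u(t)$ in $\Sigma$. The nonlinear part of $\E$ is weakly lower semicontinuous, and $B$ is a quadratic form of norm $O(1+a)$. Passing to the limit in \eqref{eq:energy} for $u_n$, we obtain, for either order of $s$ and $t$,
\begin{equation}\label{eq:defect}
 \tfrac12e(t)+\mathcal G(s,t)\le C\int_{[s,t]}(1+a)e.
\end{equation}
The function $\mathcal G$ is antisymmetric and additive. Since $e\lesssim1$, \eqref{eq:defect} gives $|\mathcal G(s,t)|\lesssim\delta([s,t])$. It then gives $e(t)\lesssim\delta([s,t])$, and then $|\mathcal G(s,t)|\lesssim\delta([s,t])^2$. By additivity $\mathcal G=0$, which is \eqref{eq:energy}. Weak convergence together with convergence of $\E$ implies strong convergence, so $u$ is continuous in $\Sigma$.

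Now \eqref{eq:defect} also holds for $u_n=\Phi(\cdot,s)f_n$, where $f_n\to u(s)$ in $\Sigma$. Gronwall's lemma gives $e=0$. If $t_n\to t$, then $u_n(t_n)\rightharpoonup u(t)$ and the pseudo-energies converge. So the convergence is locally uniform in time.\qed

\section{Non-uniqueness in high dimension}\label{sec:non}

Let $d\ge7$, so $2\si<1$. By homogeneity we take $\lambda=1$. Fix a radial $\cW\in C_c^\infty$ such that $H=-\frac12\Delta+\cW$ has exactly one eigenvalue $-E_0<0$, and $0$ is neither an eigenvalue nor a resonance. A nonpositive well, slightly deeper than is needed to create a bound state, has these properties by the Birman--Schwinger principle. The normalized ground state $G>0$ is radial and Schwartz. If $\Pi$ is the projection on $G^\perp$, then $\|e^{-itH}\Pi\|_{L^1\to L^\infty}\lesssim|t|^{-d/2}$ by \cite{JSS}. So $e^{-itH}\Pi$ satisfies the global endpoint Strichartz estimates \cite{KT}.

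For large $k$, put
\[
 R_k=(3/2)^k,\qquad x_k=R_ke_1,\qquad\mu_k=k^{-2}R_k^{-1},
\]
and define $\ell_k$ by $\mu_k^{2\si}\ell_k^{-d\si}=k^{14}$. Thus $\ell_k$ equals $R_k^{-2/d}$ up to a power of $k$. Let
\[
 G_k=\ell_k^{-d/2}G\Big(\frac{x-x_k}{\ell_k}\Big),\qquad\cW_k=\ell_k^{-2}\cW\Big(\frac{x-x_k}{\ell_k}\Big),\qquad\chi^k=\chi_{R_k/20}(x-x_k).
\]
Since $d\ge7$, we have $|\nabla\cW_k|\lesssim\ell_k^{-3}\ll R_k$.

We drop the index $k$ from the parameters when possible. We write $X\simeq Y$ if $|X-Y|\lesssim R^{-1-\gamma}$ for a fixed $\gamma>0$. Such errors absorb all powers of $k$. In the two lemmas below, $u$ is a solution on a subinterval of $[0,1]$, continuous and uniformly small in $\Sigma$. In particular $\|u\|_{L^2(|x|\ge R/8)}\lesssim1/R$.

\subsection{Phase rotation in a well}

\begin{lemma}\label{lem:well}
Suppose that $V=\cW_k$ on $[t_0,t_0+t]\times\operatorname{supp}\chi^k$, and $\<u(t_0),G_k\>\simeq c$. With $g=\int G^{2\si+2}$,
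\[
 \<u(t_0+t),G_k\>\simeq c\exp\big(it(E_0\ell^{-2}-g\ell^{-d\si}|c|^{2\si})\big).
\]
\end{lemma}

\begin{proof}
Write $\zeta=\chi^ku=bG_k+r$ with $r\perp G_k$, so $|b|+\|r\|\lesssim1/R$. The function $\zeta$ solves the linear equation with potential $\cW_k$ and source $|u|^{2\si}\zeta+\frac12[\Delta,\chi^k]u$. The commutator is $O(1/R)$ in $L^2$, and $G_k=O(R^{-\infty})$ wherever $\chi^k\ne1$. Distinguishing the cases $|r|\ge|b|G_k$ and $|r|<|b|G_k$, we get
\[
 |u|^{2\si}|\zeta|\lesssim(1+|u|^q)|r|+|bG_k|^{2\si+1}+O_{L^2}(R^{-\infty}).
\]
Here $|u|^q$ is small in $L^\infty L^{d/2}$, and $\||bG_k|^{2\si+1}\|\lesssim k^C/R$. The Strichartz estimates for $e^{-itH}\Pi$ are scale invariant, so they give $\|r\|_{L^2L^{2^*}}\lesssim k^C/R$.

Projecting the equation on $G_k$ and using H\"older's inequality, we find
\[
 \big|i\dot b+(E_0\ell^{-2}-g\ell^{-d\si}|b|^{2\si})b\big|\lesssim R^{-2\si}\ell^{1-d\si}\|r\|_{L^{2^*}}+R^{-\infty}.
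\]
The time integral of the right side is $O(k^C\ell/R)\simeq0$. Hence $|b|\simeq|c|$ throughout, and $\ell^{-d\si}\big||b|^{2\si}-|c|^{2\si}\big|\lesssim k^CR^{-2\si\gamma}$. Integrating the equation for $b$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The condition $\beta<\beta_d$ means $2(2+\beta)/d<2-\beta$, so $\ell_k^{-2-\beta}\lesssim R_k^{2-\beta}$. Therefore $V=\sum_{k\ge k_0}\cW_k$ satisfies Assumption~\ref{hyp}. Take $f_k=\mu_kG_k$ and $g_k=(1+1/k)f_k$. The solutions stay small by \eqref{eq:energy}. The two phases in Lemma~\ref{lem:well} differ by $\pi$ at a time $t_k\sim k^{-13}$. At that time the $L^2$ distance is at least $\mu_k=k\|f_k-g_k\|$.
\end{proof}

\subsection{Packets and kicks}

A \emph{packet} with center $y(t)=y_0+t\xi$, $|\xi|\le R^2$, is a free solution $\psi=e^{i\xi\cdot x-it|\xi|^2/2}h(t,x-y(t))$ such that each norm $\|(\ell x)^\alpha(\ell\nabla)^{\alpha'}h(t)\|$ is bounded by a power of $k$. If these bounds hold at one time, they hold on $[0,1]$. A packet is $O(R^{-\infty})$, with rapid decay, outside $B(y(t),R^{1/2})$.

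\begin{lemma}\label{lem:packet}
Let $|V|\lesssim a\<x\>^2$ with $\|a\|_{L^1}\le1$.\\
$(1)$ If $|y(t)|\ge R/4$ and $V(t,\cdot)=0$ on $B(y(t),R^{1/2})$ for $t\in[t',t'']$, then $\<u(t''),\psi(t'')\>\simeq\<u(t'),\psi(t')\>$.\\
$(2)$ If $V=R^{10}\Gamma(x)$ on $[s,s+R^{-10}]$, with $|\nabla\Gamma|\lesssim R$, then
\[
 \|u(s+R^{-10})-e^{-i\Gamma}u(s)\|\lesssim R^{-4}.
\]
\end{lemma}

\begin{proof}
In $(1)$, the variation is at most $CR^{-1-2\si}\|\psi\|_{L^1L^{2/(1-2\si)}}+O(R^{-\infty})$. By the free Strichartz estimates and Sobolev's inequality for $h$, this norm of $\psi$ is $\lesssim k^C\ell^{-(d\si-1)_+}$. The variation is thus $O(k^CR^{-1}\ell^{\min(1,d\si)})\simeq0$.

In $(2)$, the function $e^{i(t-s)R^{10}\Gamma}u(t)$ is $O(R)$ in $H^1$, and its time derivative is $O(R)$ in $H^{-1}$. Interpolation gives the claim.
\end{proof}

We call the potential in $(2)$ a \emph{kick} $\Gamma$ at time $s$. During a kick, a packet changes by $O(R^{-4})$ in $L^2$.

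\subsection{Proof of Theorem~\ref{theo:non}}

We let a difference between two solutions come in from infinity in finite time. Two kicks turn a difference at $x_{k+1}$ into a small difference of amplitudes at $x_k$. The well $\cW_k$ then turns it into opposite phases.

\smallbreak\noindent{\bf Step 1: the data.}
Let $\tau_k=k^{-2}$, $\tau_k'=\tau_k\ell_k/\ell_{k+1}$ and $t_k=\sum_{j\ge k}(\tau_{j+1}+\tau_j+\tau_j')$, so $t_k\downarrow0$. Let $\psi_k(t)=e^{i(t-t_k)\Delta/2}G_k$, a packet at rest at $x_k$ with $\|\psi_k(0)\|_\Sigma\lesssim R_k$. Fix a large $k_0$. For $n>k_0$ we construct one potential $V^n$, and consider the solutions $u=u^n$ and $v=v^n$ with data
\[
 u^n(0)=\sum_{k=k_0}^n\mu_k\psi_k(0),\qquad v^n(0)=\sum_{k=k_0}^{n-1}\mu_k\psi_k(0).
\]
Both sequences of data converge in $\Sigma$ to the same $u_0$, of norm $O(1/k_0)$.

\smallbreak\noindent{\bf Step 2: the potential.}
For $k_0\le k\le n$, let $V^n=\cW_k$ on $[t_k,t_k+\tau_k]$. For $k_0\le k<n$, put
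\[
 s_1=t_{k+1}+\tau_{k+1},\qquad s_2=s_1+\tau_k=t_k-\tau_k',\qquad\xi=\frac{x_k-x_{k+1}}{\tau_k},\qquad S_1=\xi\cdot x.
\]
Let $\psi^+$ be the free solution equal to $e^{iS_1}G_{k+1}$ at time $s_1$. It is a packet whose center reaches $x_k$ at time $s_2$. Recall the far field formula
\[
 e^{it\Delta/2}\big[\ell^{-d/2}G(\cdot/\ell)\big](y)=\Big(\frac\ell{it}\Big)^{d/2}e^{i|y|^2/(2t)}\widehat G\Big(\frac{\ell y}t\Big)+O_{L^2}\Big(\frac{\ell^2}{|t|}\Big).
\]
Since $\ell_{k+1}/\tau_k=\ell_k/\tau_k'$, it gives $\|\psi^+(s_2)-e^{iS_2}\psi_k(s_2)\|\lesssim R^{-\gamma}$, where
\[
 S_2=\xi\cdot x+\frac12\Big(\frac1{\tau_k}+\frac1{\tau_k'}\Big)|x-x_k|^2+\text{a suitable real constant}.
\]
Let $\psi^-$ be the free solution equal to $e^{-iS_2}\psi_k(s_2)$ at time $s_2$. It is a packet whose center at time $s_1$ is $2x_k-x_{k+1}=x_k/2$.

With $\eps=k^{-5}$, we include in $V^n$ the kicks
\[
 \Gamma_1=\eps\chi^{k+1}\cos(S_1+\vartheta_1)\ \text{ at time }s_1,\qquad\Gamma_2=\eps'\chi^k\cos(S_2+\vartheta_2)\ \text{ at time }s_2.
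\]
The parameters $\vartheta_1,\vartheta_2\in[0,2\pi]$ and $\eps'\in[0,\eps]$ will depend on $k$ and $n$. At all other times $V^n=0$.

We have $|\nabla\Gamma_j|\lesssim k^{-3}R_k$. Hence all the $V^n$ satisfy Assumption~\ref{hyp} with $\beta=1$ and a common function $a$, with $\|a\|_{L^1}\lesssim1/k_0$. Each $V^n$ takes finitely many values in $C_c^\infty$, so Theorem~\ref{theo:global} provides $u^n$ and $v^n$. By \eqref{eq:energy}, they are $O(1/k_0)$ in $C([0,1];\Sigma)$.

\smallbreak\noindent{\bf Step 3: choice of the parameters.}
By descending induction on $k$, we arrange that
\begin{equation}\label{eq:diff}
 |\<(u-v)(t_k+\tau_k),G_k\>|\ge\mu_k/2,\qquad k_0\le k\le n.
\end{equation}
For $k=n$, Lemma~\ref{lem:packet} gives $\<u(t_n),G_n\>\simeq\mu_n$ and $\<v(t_n),G_n\>\simeq0$. So \eqref{eq:diff} follows from Lemma~\ref{lem:well}.

Assume \eqref{eq:diff} for $k+1$. Before time $s_2$, $V^n$ is supported in $|x|\ge\frac54R_k$. By Lemma~\ref{lem:packet}, $\<u(s_2),\psi_k(s_2)\>\simeq\mu_k$. The same lemma shows that the numbers $b_\pm=\<u(s_2),e^{\pm iS_2}\psi_k(s_2)\>$ satisfy
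\begin{equation}\label{eq:b}
 b_-\simeq\<u(s_1),\psi^-(s_1)\>,\qquad b_+\simeq\<e^{-i\eps\cos(S_1+\vartheta_1)}u(s_1),e^{iS_1}G_{k+1}\>,
\end{equation}
and that
\[
 c_u:=\<e^{-i\eps'\cos(S_2+\vartheta_2)}u(s_2),\psi_k(s_2)\>\simeq\<u(t_k),G_k\>.
\]
The same holds for $v$. Both $c_u$ and $c_v$ equal $\mu_k(1+O(k^{-3}))$.

First take $\eps'=\eps$, and expand $|c_u|^2$ in powers of $\eps'$. The terms of order $0$ and $2$ contain only even frequencies in $\vartheta_2$. So the Fourier coefficient of $e^{-i\vartheta_2}$ in $|c_u|^2$ is
\[
 -\frac{i\eps\mu_k}2\big(b_+-\overline{b_-}\big)+O(\eps^3R^{-2}).
\]
In \eqref{eq:b}, the expression for $b_-$ is independent of $\vartheta_1$. In the expression for $b_+$, the coefficient of $e^{i\vartheta_1}$ is $-\frac{i\eps}2\<u(s_1),G_{k+1}\>+O(\eps^3/R)$. Since $\eps^3R^{-2}=\eps^2\mu_k^2/k$, the induction hypothesis gives
\[
 \sup_{\vartheta_1,\vartheta_2}\big||c_u|^2-|c_v|^2\big|\ge\frac{\eps^2\mu_k}4|\<(u-v)(s_1),G_{k+1}\>|-\frac{C\eps^2\mu_k^2}k\gtrsim\eps^2\mu_k^2.
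\]
Fix $\vartheta_1,\vartheta_2$ for which such a bound holds. The quantity
\[
 \Theta(\eps')=g\tau_k\ell_k^{-d\si}\big||c_u|^{2\si}-|c_v|^{2\si}\big|
\]
is continuous in $\eps'$. We have $\Theta(\eps)\gtrsim k^{-2}k^{14}k^{-10}=k^2$, while $\Theta(0)\lesssim k^CR^{-\gamma}$. Choose $\eps'$ with $\Theta(\eps')=\pi$. Lemma~\ref{lem:well} then gives \eqref{eq:diff} for $k$. All constants are independent of $n$ and $k$, so the induction works once $k_0$ is large.

\smallbreak\noindent{\bf Step 4: the limit.}
Along a subsequence, the parameters converge for every $k$ as $n\to\infty$. This defines a potential $V$ with the required properties, vanishing for $t\notin(0,1)$. The sequences $u^n,v^n$ are bounded in $\Sigma$, and their time derivatives are $O(1+a)$ in $\Sigma^*$. By Ascoli's theorem, a subsequence converges in $C([0,1];L^2)$ to solutions $u,v$ with the same datum $u_0$. They satisfy \eqref{eq:diff} for all $k\ge k_0$, so $u\ne v$.

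For $t>0$, $V$ takes finitely many values in $C_c^\infty$ on $[t,1]$. Since $u$ and $v$ are small in $L^\infty\Sigma$, case (b) of \S\ref{sec:unique} identifies them on $[t,1]$ with solutions given by Theorem~\ref{theo:global}. So they are continuous in $\Sigma$ on $(0,1]$, conserve mass and satisfy \eqref{eq:energy}.

Finally, \eqref{eq:energy} for $u^n$ gives $\E(u(t))\le\E(u_0)+C\delta([0,t])$. With weak continuity, this shows that $u(t)\to u_0$ in $\Sigma$ as $t\downarrow0$. The same holds for $v$. We extend both solutions to $\R$ by the flow without potential.\qed

\end{document}
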